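\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\title[A short proof of Wright's theorem]{A short proof of Wright's theorem on primes in progressions, by a determinant with one indeterminate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wright proved a formula for $\psi(x,q,a)$ with relative error $O(L(1,\chi)\log^7x)$, for moduli up to $x^{30/59-\varepsilon}$ and, on average, up to $x^{16/31-\varepsilon}$. We give a short self-contained proof, with $\log^2x$ in place of $\log^7x$ and for all moduli up to $x$. It rests on a new proof of the recent bound $L(1,\chi)\gg1/\log D$. In OpenAI's determinant argument we replace the auxiliary number $\sqrt2$ by an indeterminate. The nonvanishing of the determinant, which was the hard step, then reduces to division with remainder and counting the roots of a polynomial.
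\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\chi$ is a real primitive character modulo $D\ge3$, and $p$ denotes a prime. As usual, $\psi(x)=\sum_{n\le x}\Lambda(n)$, and $\psi(x,q,a)$ is the same sum restricted to $n\equiv a\pmod q$. The implied constants in our results and proofs are absolute and effective.

\begin{theorem}\label{main}
Let $x\ge D$. For $1\le q\le x$ and $(a,q)=1$,
\begin{equation}\label{single}
\psi(x,q,a)=\frac{\psi(x)}{\phi(q)}\left(1-\chi\Big(\frac{aD}{(q,D)}\Big)+O\big(L(1,\chi)\log^2x\big)\right).
\end{equation}
For $0<Q\le x/2$,
\begin{equation}\label{average}
\sum_{Q\le q\le2Q}\ \max_{(a,q)=1}\left|\psi(x,q,a)-\Big(1-\chi\Big(\frac{aD}{(q,D)}\Big)\Big)\frac{\psi(x)}{\phi(q)}\right|\ll xL(1,\chi)\log^2x.
\end{equation}
Both statements remain true if the term $\chi(aD/(q,D))$ is deleted.
\end{theorem}

The main results of Wright \cite[Theorems 3.1 and 3.2, Corollary 3.3]{W} are \eqref{single}, \eqref{average}, and \eqref{average} without the character term, each with $\log^7x$ in place of $\log^2x$. They assume that $D<x^\eta$ with $\eta<1/50000$, and that $q<x^{30/59-\varepsilon'}$, respectively $Q<x^{16/31-\varepsilon'}$, with $\varepsilon'>62\eta$. Theorem \ref{main} contains all three.

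\subsection*{Previous work}
Friedlander and Iwaniec \cite{FI} proved a version of \eqref{single} for $q<x^{233/462}$, with a very large power of $\log x$. Wright's proof refines theirs. It uses twisted ternary divisor sums, Shiu's theorem, and several deep bounds for Kloosterman sums. For later variants see \cite{W2,W3}.

In October 2026, OpenAI \cite{OAI} proved that Landau--Siegel zeros do not exist. In particular,
\begin{equation}\label{L}
L(1,\chi)\gg\frac1{\log D}.
\end{equation}
So the error term in Wright's theorem, and in Theorem \ref{main}, is never of smaller order than the main term. Both theorems follow from \eqref{L} and the trivial bound for $\psi(x,q,a)$, as in Section \ref{end}. All the difficulty now lies in \eqref{L}, and the simplest known proof of Wright's theorem is the simplest known proof of \eqref{L}. We therefore prove \eqref{L} from scratch.

The following proofs all use the Frobenius congruence at the primes with $\chi(p)=-1$ to show that some quantity is highly divisible. They differ mainly in how they show that it is not zero.

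\begin{itemize}
\item OpenAI \cite{OAI}, expounded by Banks \cite{B}, works in $\Q(\sqrt d,\sqrt2)$, where $\Q(\sqrt d)$ is the field of $\chi$. It proves an interpolation theorem by convex geometry, and then selects the rows of a determinant greedily.
\item Kerr \cite{K} works in the same field. He uses the pigeonhole principle and quotes a zero estimate of Masser.
\item Granville \cite[\S4]{Gra}, building on Green \cite{Gre}, van Dijk \cite{vD} and Pollack, works in $\Z[\sqrt d]$ with a matrix of high-order derivatives. He chooses a large auxiliary inert prime $\ell$, reduces a linear relation modulo $\ell$, substitutes the $\ell$-th power of one variable for the other, and counts zeros with multiplicity over $\mathbb F_{\ell^2}$.
\end{itemize}

The last is the simplest proof known to me. I know the notes of Green, van Dijk and Pollack only through Granville's account. See also Guo \cite{Guo} for an elementary proof with an explicit constant.

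\subsection*{What is new}
The new ingredient is the proof of nonvanishing. OpenAI's points are the numbers $u+\sqrt2\,v$ with $u,v\in\Z[\sqrt d]$. We use $u+tv$, where $t$ is an \emph{indeterminate}. The Frobenius congruence survives, and the determinant becomes a polynomial $\Delta(t)$ with small coefficients. To show that a polynomial is nonzero, we may evaluate it at any point, however large, at no cost in the size estimate. At a suitable large integer $t=T$ our points fill out a grid, and nonvanishing takes a few lines (Step 1 below).

The proof thus needs no biquadratic field, interpolation theorem or quoted zero estimate. Unlike \cite{Gra}, it also needs no auxiliary prime, no reduction of a relation to a finite field, and no multiplicities. There are no derivatives to carry through the divisibility and size estimates, since the matrix entries are plain monomials. The price is a weaker constant: Proposition \ref{inert} has $9/10$ where \cite{Gra} has the sharp $1/2$. Any constant below $1$ suffices here.

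The other ideas are borrowed. The use of three variables on a lattice of rank four, and the row operation in Step 2, are from \cite{OAI}. Such uses of Frobenius go back to Dobrowolski \cite{Do} and Cantor and Straus \cite{CS}. A fixed weighted set of monomials appears in \cite{K} and \cite{Gra}. Section \ref{Lsec} is a standard deduction, essentially that of \cite[Corollary 3]{Gra}.

\subsection*{Facts used}
We quote only the following textbook facts \cite[Chapters 5 and 7]{Da}.
\begin{itemize}
\item There is a nonsquare integer $d=\pm D$ such that $\chi(p)$ is the Legendre symbol $(d/p)$ for every odd prime $p$.
\item For $y\ge2$ we have $\psi(y)\asymp y$ (Chebyshev) and $\sum_{p\le y}(\log p)/p=\log y+O(1)$ (Mertens).
\end{itemize}

\section{Not too many primes are inert}

\begin{proposition}\label{inert}
Let $T$ be a positive multiple of $10$, and let $X=T^4$. Then
\[
\sum_{\substack{p\le X\\ \chi(p)=-1}}\frac{\log p}{p}\le\frac9{10}\log X+\frac35\log D+O(1).
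\]
\end{proposition}

\begin{proof}
Let $R=\Z[\sqrt d]\subset\C$. For $u=m+n\sqrt d\in R$ write $\bar u=m-n\sqrt d$, and let $R(H)$ be the set of such $u$ with $|m|,|n|\le H$. Put
\[
S=\{(i,j,k)\in\Z_{\ge0}^3:\ i+10j+10k<X\},\qquad N=|S|.
\]
Consider the matrix over $R[t]$ with entries
\[
(u+tv)^i\,\bar u^{\,j}\,\bar v^{\,k},
\]
whose rows are indexed by $(i,j,k)\in S$ and whose columns are indexed by $(u,v)\in R(2T^3)^2$.

\medskip
\noindent\emph{Step 1: at $t=T$ the rows are linearly independent over $\C$.}
A linear relation is a polynomial $P\in\C[Z_1,Z_2,Z_3]$ of total degree less than $X$ such that
\[
P(u+Tv,\bar u,\bar v)=0\qquad\text{for all }u,v\in R(2T^3).
\]
Let $w=m+n\sqrt d$ with integers $0\le m,n<X$. Dividing $m$ and $n$ by $T$ with remainder, write $w=r+Tg$ with $r\in R(T)$ and $g\in R(T^3)$. For every $h\in R(T^2)$, the elements
\[
u=r-Th,\qquad v=g+h
\]
lie in $R(2T^3)$ and satisfy $u+Tv=w$. So $z=\bar g+\bar h$ is a root of the one-variable polynomial $P(w,\bar w-Tz,z)$. As $\sqrt d$ is irrational, this gives $(2T^2+1)^2>X$ distinct roots. Hence
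\[
P(m+n\sqrt d,\ m-n\sqrt d-Tz,\ z)=0\qquad\text{for all }z\in\C.
\]
For fixed $z$, the left side is a polynomial in $m,n$ of degree less than $X$ that vanishes on an $X\times X$ grid. It therefore vanishes for all $m,n\in\C$. Every point of $\C^3$ has the displayed form, so $P=0$.

It follows that some $N\times N$ minor $\Delta\in R[t]$ of our matrix has $\Delta(T)\ne0$. Fix such a minor and discard the other columns. From now on we use only that $\Delta$ is not the zero polynomial.

\medskip
\noindent\emph{Step 2: $\Delta$ is highly divisible.}
Let $\mathcal P$ be the set of primes $10<p\le X$ with $\chi(p)=-1$, and let $p\in\mathcal P$. Euler's criterion gives $(\sqrt d)^p\equiv-\sqrt d\pmod{pR}$. Hence $u^p\equiv\bar u\pmod{pR}$ for all $u\in R$, and
\begin{equation}\label{frob}
(u+tv)^p\equiv\bar u+t^p\bar v\pmod{pR[t]}.
\end{equation}
Row $(i,j,k)$ lists the values of $Z_1^iZ_2^jZ_3^k$ at the points $(u+tv,\bar u,\bar v)$. In every row, replace this monomial by
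\[
Z_1^{\,i-pe}\,(Z_1^p-Z_2-t^pZ_3)^e\,Z_2^jZ_3^k,\qquad e=\lfloor i/p\rfloor.
\]
This is the original monomial plus an $R[t]$-linear combination of monomials $Z_1^{\,i-ps}Z_2^{j'}Z_3^{k'}$ with $1\le s\le e$ and $j'+k'=j+k+s$. These have smaller first exponent, and their exponent triples lie in $S$ because $p>10$. So, with the rows ordered by $i$, we have multiplied the matrix by a triangular matrix with ones on the diagonal, and $\Delta$ is unchanged.

By \eqref{frob}, the new row $(i,j,k)$ is divisible by $p^{\lfloor i/p\rfloor}$. Thus $p^{E_p}$ divides $\Delta$, where
\[
E_p=\sum_{(i,j,k)\in S}\lfloor i/p\rfloor.
\]
This holds for each $p\in\mathcal P$, and $R[t]$ is a free $\Z$-module. Hence the integer $M=\prod_{p\in\mathcal P}p^{E_p}$ divides $\Delta$ in $R[t]$.

\medskip
\noindent\emph{Step 3: $\Delta$ is small.}
Define a norm on $R[t]$ by
\[
\Big\|\sum_s(m_s+n_s\sqrt d)\,t^s\Big\|=\sum_s\big(|m_s|+|n_s|\sqrt D\big).
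\]
It is subadditive, and it is submultiplicative because $|d|=D$. A nonzero multiple of $M$ has norm at least $M$. Each of $u+tv$, $\bar u$, $\bar v$ has norm at most $8\sqrt D\,T^3$. Expanding the determinant gives
\begin{equation}\label{size}
M\le\|\Delta\|\le N!\prod_{(i,j,k)\in S}\big(8\sqrt D\,T^3\big)^{i+j+k}.
\end{equation}

\medskip
\noindent\emph{Step 4: comparison.}
Write $i=10i'+i''$ with $0\le i''\le9$, and put $B=X/10-1$. The condition defining $S$ becomes $i'+j+k\le B$. The four nonnegative integers $i'$, $j$, $k$ and $B-i'-j-k$ play symmetric roles, so each has mean $B/4$ over $S$. Hence $i$ has mean
\[
A=\frac{10B}4+\frac92\ge\frac X4,
\]
and $j+k$ has mean $B/2\le A/5$.

Now $E_p\ge N(A/p-1)$. Taking logarithms in \eqref{size} and dividing by $NA$, we get
\[
\sum_{p\in\mathcal P}\frac{\log p}p\le\frac65\log\big(8\sqrt D\,T^3\big)+\frac{\log N+\psi(X)}A.
\]
The last term is $O(1)$, by $N\le X^3$ and Chebyshev's bound. The primes $p\le10$ contribute $O(1)$. Since $T^3=X^{3/4}$ and $\frac65\cdot\frac34=\frac9{10}$, the proposition follows.
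\end{proof}

\section{The lower bound for $L(1,\chi)$}\label{Lsec}

We now prove \eqref{L}. Let $\lambda(n)=\sum_{m\mid n}\chi(m)$. This function is multiplicative, and it is nonnegative because $\lambda(p^s)=1+\chi(p)+\dots+\chi(p)^s\ge0$. Also $\lambda(p)\ge1$ if $\chi(p)\ne-1$. So the number $F(y)$ of primes $p\le y$ with $\chi(p)\ne-1$ satisfies, for $y\ge1$,
\[
F(y)\le\sum_{n\le y}\lambda(n)=\sum_{m\ge1}\chi(m)\Big\lfloor\frac ym\Big\rfloor\le yL(1,\chi)+3D\sqrt y.
\]
For the last inequality, compare with $yL(1,\chi)=\sum_m\chi(m)y/m$. The terms with $m\le\sqrt y$ differ by at most $\sqrt y$ in total. For $m>\sqrt y$, both $\lfloor y/m\rfloor$ and $y/m$ are at most $\sqrt y$ and decrease to $0$. Sums of $\chi$ over intervals are bounded by $D$, so by Abel summation each of the two tails has absolute value at most $D\sqrt y$.

Take $T=10D^K$, where $K\ge10$ is an integer, and put $X=T^4$ and $Y=X^{1/20}$. Partial summation gives
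\[
\sum_{\substack{Y<p\le X\\ \chi(p)\ne-1}}\frac1p\le\frac{F(X)}X+\int_Y^X\frac{F(y)}{y^2}\,dy\le L(1,\chi)\Big(1+\log\frac XY\Big)+\frac{6D}{\sqrt Y}.
\]
On the other hand, by Mertens' estimate and Proposition \ref{inert},
\[
\sum_{\substack{Y<p\le X\\ \chi(p)\ne-1}}\frac1p\ge\frac1{\log X}\sum_{\substack{Y<p\le X\\ \chi(p)\ne-1}}\frac{\log p}p\ge\frac{19}{20}-\frac9{10}-O\Big(\frac{\log D}{\log X}\Big).
\]
Here $\log D/\log X\le1/(4K)$ and $D/\sqrt Y\le D^{1-K/10}\le3^{1-K/10}$. Fixing $K$ to be a sufficiently large absolute constant, we obtain
\[
L(1,\chi)\Big(1+\log\frac XY\Big)\ge\frac1{40}.
\]
Since $1+\log(X/Y)\ll\log D$, this proves \eqref{L}. \qed

\section{Proof of Theorem \ref{main}}\label{end}

Let $1\le q\le x$. Trivially,
\[
\psi(x,q,a)\le\Big(\frac xq+1\Big)\log x\le\frac{2x}q\log x.
\]
If $q$ has $\omega$ distinct prime factors, then
\[
\frac q{\phi(q)}\le\prod_{s=1}^{\omega}\frac{s+1}s=\omega+1\ll\log x.
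\]
Hence also $\psi(x)/\phi(q)\ll(x/q)\log x$. By \eqref{L} and $D\le x$, we have $1\ll L(1,\chi)\log x$. Therefore, uniformly for $|\xi|\le1$,
\begin{equation}\label{final}
\left|\psi(x,q,a)-(1-\xi)\frac{\psi(x)}{\phi(q)}\right|\ll\frac xq\log x\ll\frac xq\,L(1,\chi)\log^2x.
\end{equation}
Take $\xi=\chi(aD/(q,D))$, or $\xi=0$ for the last assertion of the theorem. Since $x/q\ll\psi(x)/\phi(q)$, the bound \eqref{final} gives \eqref{single}. Since $\sum_{Q\le q\le2Q}1/q\ll1$, summing \eqref{final} over $q$ gives \eqref{average}. \qed

\begin{thebibliography}{99}

\bibitem{B} W. D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist}, arXiv:2610.15483 (2026).

\bibitem{CS} D. C. Cantor and E. G. Straus, \emph{On a conjecture of D. H. Lehmer}, Acta Arith. 42 (1982), 97--100.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 2nd ed., Springer, 1980.

\bibitem{vD} van Dijk, \emph{A Frobenius determinant proof of the non-existence of Landau--Siegel zeros}, hexagon:2610.00409v2 (2026).

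\bibitem{Do} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979), 391--401.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Exceptional characters and prime numbers in arithmetic progressions}, Int. Math. Res. Not. 2003, no. 37, 2033--2050.

\bibitem{Gra} A. Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179 (2026).

\bibitem{Gre} Green, \emph{On Landau--Siegel zeros}, hexagon:2610.00311v2 (2026).

\bibitem{Guo} V. Z. Guo, \emph{An explicit elementary proof of no Landau--Siegel zeros}, arXiv:2610.30476 (2026).

\bibitem{K} B. Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099 (2026).

\bibitem{OAI} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, October 1, 2026, github.com/openai/math.

\bibitem{W} T. Wright, \emph{Prime distribution and Siegel zeroes}, arXiv:2311.12470 (2023).

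\bibitem{W2} T. Wright, \emph{Primes in arithmetic progressions to large moduli and Siegel zeroes}, arXiv:2507.10780 (2025).

\bibitem{W3} T. Wright, \emph{Primes in arithmetic progressions and Siegel zeroes}, arXiv:2609.35950 (2026).

\end{thebibliography}

\end{document}
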